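# On the size of the fragments of a cohesive ply stretched at constant rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fragmentation of a ply made of rigid blocks joined by many irreversible cohesive joints with independent random strengths. The ply is stretched at strain rate $\dot\varepsilon$ and may be bonded to a tougher ply by a viscous interface. We prove that, with high probability and up to logarithmic factors, the fragments have length
$$\ell=\min\Big\{\Big(\frac{\sigma_c\delta_c}{\rho\dot\varepsilon^2}\Big)^{1/3},\Big(\frac{\sigma_c}{\mu\dot\varepsilon}\Big)^{1/2}\Big\}.$$
Here $\sigma_c$ is the strength, $\delta_c$ the critical opening, $\rho$ the density and $\mu$ the viscosity of the interface. For $\mu=0$ this is Grady's law of dynamic fragmentation. The law fails for a perfectly regular ply, but the amplitude of the disorder and the spacing of the joints enter our bounds only through their logarithms. The proof uses the times at which the joints stop opening as coordinates on the probability space.

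**Contents.** Introduction. 1. Setting of the Problem. 2. Existence Result and A Priori Bounds. 3. Arrest Times as Coordinates. 4. Coarsening and Size of the Fragments. Appendix A. References.

## Introduction

A hybrid laminate can fail gradually when its brittle ply breaks into many pieces, and the energy it absorbs depends on their length. The prediction of such crack patterns motivates the work of Bonetti, Cavaterra, Freddi and Riva [3] on the model of [1]. They construct evolutions of two plies with a cohesive interface. For realistic cohesive laws they assume that the convexity of the bulk energy prevails over the concavity of the cohesive one. Existence results are now available for plates [21], for dynamic interfaces [20] and for cracks whose position is not prescribed [2, 4]. These results do not determine how many cracks form. Crack spacings have been computed for global minimisers of brittle energies, see for instance [16]. When a cohesive body obeys the balance of forces, however, the spacing is selected by the instability which concavity produces.

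For a bar stretched at constant rate this selection problem goes back to Mott [19]. The accepted answer is due to Grady [10] and Kipp and Grady [14]: a material with toughness $G_c$ breaks into fragments of length about
$$\Big(\frac{24\,G_c}{\rho\dot\varepsilon^2}\Big)^{1/3}.\tag{0.1}$$
The scaling was obtained in [10] from a local energy balance, and in [14] from the unloading zone of a cohesive crack in a rigid–plastic bar. Drugan [6] analysed periodic arrays of cohesive cracks, and random flaws were investigated in [17, 22, 23]. Formula (0.1) still serves as a benchmark for numerical schemes [9]. To our knowledge it has not been proved for a system of many interacting cohesive cracks.

The law does not follow from dimensional analysis, because the distance $h$ between flaws is a second length. In fact a bar with identical, equally spaced flaws breaks at all of them, whatever the strain rate. One has to show that a very small disorder makes the system forget $h$.

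We do so in the rigid setting of Mott, Kipp and Grady, for cohesive laws which are affine for small openings. We also allow a viscous coupling to a second ply, in the spirit of [11]. Let $\ell$ be the length in the abstract. Let $\Lambda$ be the logarithm of the largest among the number of joints, the ratio $\ell/h$ and the inverse amplitude of the disorder. Our main result, Theorem 4.4, gives with high probability
$$\frac{\ell}{C\Lambda^6}\le\text{mean fragment length}\le\text{largest fragment length}\le C\Lambda^3\ell .$$
The fragmentation time and the dissipated energy are determined with the same accuracy. The bounds are uniform as inertia becomes negligible, so they also cover slow loading of the laminate.

The mechanism is a cascade. At first all joints open. Those which are ahead soften and unload their neighbours, which stop, and the competition then restarts on a larger scale. For $\mu=0$ and weak disorder we show that the distance between opening joints grows like $t^2$, up to logarithms. Upper bounds on such coarsening rates are deterministic, see Kohn and Otto [15] and, for discrete unstable systems, [8, 12]. The difficulty is the lower bound, which fails for particular solutions. After the first generations the law of the surviving joints is unknown, and it might concentrate near an unstable regular pattern.

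To exclude this we condition on the times at which joints have stopped. A maximum principle shows that any positive opening rates of the survivors, with the right sum, are compatible with these times. The corresponding Jacobian is a product of non-negative affine functions of the rates. This gives an anti-concentration estimate which does not deteriorate along the cascade. The idea of reading a coarsening system backwards, with vanished particles reinserted, was used by Eichenberg [7] to construct special solutions of a first order model.

Section 1 describes the model. In Section 2 we construct the evolution and derive the deterministic estimates. Section 3 contains the change of variables and the anti-concentration estimate. In Section 4 we show that a dense group of joints can keep opening only if a certain linear combination of its rates is exponentially small, and we deduce the main theorem. A lemma on linear differential equations is proved in the Appendix.

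## 1. Setting of the Problem

A dot denotes a time derivative. We write $a^\pm=\max\{\pm a,0\}$, $a\vee b=\max\{a,b\}$ and $a\wedge b=\min\{a,b\}$. The canonical basis vectors are denoted by $e_j$.

### 1.1. The variables

The ply occupies $[0,L]$ and has $N\ge2$ joints at points $0\le x_1<\dots<x_N\le L$. We set $m_i=x_{i+1}-x_i$ and assume that, for some $0<h\le\bar h$,
$$m_i\ge h,\qquad\text{every point of $[0,L]$ is within $\bar h/2$ of a joint.}\tag{1.1}$$
The block $(x_i,x_{i+1})$ is rigid, with density $\rho>0$ and velocity $v_i$. The two end pieces move with the grips, so that $v_0=0$ and $v_N=\dot\varepsilon L$, where $\dot\varepsilon>0$ is constant.

The second ply has velocity $\dot\varepsilon x$. Its mean velocity under the $i$-th block is
$$v_i^0=\dot\varepsilon\,(x_i+x_{i+1})/2 .$$
It acts on the blocks through an interface of viscosity $\mu\ge0$. The case $\mu=0$ describes a free bar.

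The $j$-th joint has opening $\delta_j$, opening rate $p_j=v_j-v_{j-1}$ and traction $\sigma_j$. The initial rates are denoted by $p_j^0$.

### 1.2. The cohesive laws

Each joint has a traction–opening law $T_j$ and a cohesive energy $\psi_j(z)=\int_0^zT_j$. We fix $\sigma_c,\delta_c>0$, a constant $M\ge1$ and deterministic numbers $K_j\in[1/M,M]$. We assume:

- **(T1)** $T_j\colon[0,+\infty)\to[0,\sigma_c]$ is Lipschitz, non-increasing, and vanishes on $[\delta_c,+\infty)$;
- **(T2)** $T_j(z)=\sigma_c(s_j-K_jz/\delta_c)$ for $0\le z\le\delta_c/M$;
- **(T3)** the strengths $s_1,\dots,s_N$ are independent random variables with values in $[0,1]$, whose densities $f_j$ have total variation at most $V$ on $\mathbb R$.

Beyond $\delta_c/M$ the laws are subject only to (T1), and may depend on $s=(s_1,\dots,s_N)$ in any way.

**Remark 1.1 (Main Example).** Take the linear softening law
$$T_j(z)=\sigma_c(s_j-z/\delta_c)^+,$$
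with $s_j$ uniformly distributed in $[1-\eta,1]$ and $0<\eta\le1/2$. Then $\psi_j$ is the first loading density of [3, Remark 1.3]. The assumptions hold with $M=2$ and $V=2/\eta$. For small $\eta$ the toughness is close to $\sigma_c\delta_c/2$.

### 1.3. Evolutions

**Definition 1.2.** An *evolution* is a triple $(v,\delta,\sigma)$ on $[0,+\infty)$, with $v,\delta$ locally Lipschitz and $\sigma$ locally bounded and measurable, which satisfies for a.e. time:

- **(ID)** $\delta_j(0)=0$ and $v_i(0)=v_i^0$;
- **(MB)** $m_i\big(\rho\dot v_i+\mu(v_i-v_i^0)\big)=\sigma_{i+1}-\sigma_i$ for $i=1,\dots,N-1$;
- **(IR)** $\dot\delta_j=p_j\ge0$ for $j=1,\dots,N$;
- **(CL)** $\sigma_j\le T_j(\delta_j)$, with equality if $p_j>0$.

A joint is *broken* at time $t$ if $T_j(\delta_j(t))=0$. It is a *crack* if it is broken at some time. The *fragments* are the intervals into which the cracks divide $[0,L]$.

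The four conditions are the initial data, the momentum balance, irreversibility and the cohesive law. By (IR) the opening coincides with its running maximum, and the cohesive energy depends only on this maximum, as in [5].

We introduce the scales
$$\ell=\Big(\frac{\sigma_c\delta_c}{\rho\dot\varepsilon^2}\Big)^{1/3}\wedge\Big(\frac{\sigma_c}{\mu\dot\varepsilon}\Big)^{1/2},\qquad t_c=\frac{\delta_c}{\dot\varepsilon\ell},$$
where the second term in $\ell$ is $+\infty$ if $\mu=0$. Fragments of length $\ell$ can be expected only if
$$\bar h\le\ell\le L,\tag{1.2}$$
which we assume throughout. We also set
$$P=\max\{N,\ \ell/h,\ V,\ M\},\qquad \Lambda=\log P .$$

Until the statement of Theorem 4.4 we measure positions, times, velocities, openings and tractions in the units $\ell$, $t_c$, $\dot\varepsilon\ell$, $\delta_c$ and $\sigma_c$. This replaces $\rho$ by $\rho\dot\varepsilon^2\ell^3/(\sigma_c\delta_c)$ and $\mu$ by $\mu\dot\varepsilon\ell^2/\sigma_c$. Hence
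$$\dot\varepsilon=\sigma_c=\delta_c=1,\qquad\rho\vee\mu=1,\qquad 1/P\le h\le\bar h\le1\le L\le N\le P .$$
Moreover $\sum_jp_j=L$ and $p_j^0\ge h/2$. The letter $C$ denotes constants depending only on $M$, and $K$ is the diagonal matrix with entries $K_j$.

## 2. Existence Result and A Priori Bounds

### 2.1. Construction of the evolution

Let $A\subset\{1,\dots,N\}$ be non-empty and let $y\in\mathbb R^N$. We call $x_j$, $j\in A$, the nodes of $A$. Let $Y_A[y]$ be the continuous function on $\mathbb R$ which

- equals $y_j+\mu x_j^2/2$ at each node $x_j$ and is affine between consecutive nodes;
- has slope $0$ before the first node and slope $\mu L$ after the last one.

Let $F_A(y)_j$ be the jump of its slope at $x_j$. Then $F_A(y)_j=0$ for $j\notin A$, and $\sum_jF_A(y)_j=\mu L$. The map $F_A$ is affine. Its linear part is $-H_A$, where
$$(H_Ay)_j=\sum_{i\sim j}\frac{y_j-y_i}{|x_j-x_i|}\quad\text{for }j\in A,\qquad (H_Ay)_j=0\quad\text{for }j\notin A .$$
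Here $i\sim j$ means that $i$ and $j$ are consecutive in $A$.

**Lemma 2.1.** Let $\emptyset\ne B\subset A$. There are numbers $\chi_{ij}\ge0$, independent of $y$, with $\sum_{i\in B}\chi_{ij}=1$ and
$$F_B(y)_i=F_A(y)_i+\sum_{j\in A\setminus B}\chi_{ij}F_A(y)_j\qquad\text{for }i\in B.\tag{2.1}$$
If $F_A(y)_j\le0$ for all $j\in A\setminus B$, then $Y_B[y]\le Y_A[y]$.

*Proof.* The function $g=Y_A[y]-Y_B[y]$ vanishes at the nodes of $B$, and $g'=0$ near $\pm\infty$. Let $\chi_i$ equal $1$ at $x_i$ and $0$ at the other nodes of $B$. Extend it affinely between these nodes and constantly beyond them. Then $\chi_i\ge0$, $\sum_{i\in B}\chi_i=1$ and $\int\chi_i'g'=0$. An integration by parts gives (2.1) with $\chi_{ij}=\chi_i(x_j)$.

Under the sign condition, $g$ is concave on each interval bounded by the nodes of $B$, including the two unbounded ones. With the boundary conditions above, this implies $g\ge0$. ∎

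The next theorem does not require the laws to be non-negative. We write $T(\delta)=(T_j(\delta_j))_j$.

**Theorem 2.2 (Existence and Uniqueness).** Let $T_j\colon[0,+\infty)\to\mathbb R$ be Lipschitz and non-increasing. Then an evolution exists, and it is unique on every interval $[0,t]$. There are *arrest times* $\tau_j\in(0,+\infty]$ such that $p_j>0$ on $[0,\tau_j)$ and $p_j=0$ afterwards. With the *active set* $A(t)=\{j:\tau_j\ge t\}$, one has
$$\dot\delta=p,\qquad\rho\dot p+\mu p=F_{A(t)}(T(\delta)).\tag{2.2}$$
If (T1) holds, then $0\le\sigma_j\le1$.

*Proof.* Let $\tilde v,\tilde p,\tilde\delta,\tilde\sigma$ be the differences of two evolutions. The slack $r_j=T_j(\delta_j)-\sigma_j$ satisfies $r_j\ge0$ and $r_jp_j=0$. Its difference therefore satisfies $\tilde r_j\tilde p_j\le0$. Testing (MB) with $\tilde v$ gives
$$\frac\rho2\frac{d}{dt}\sum_im_i\tilde v_i^2\le-\sum_j\tilde\sigma_j\tilde p_j\le\sum_j\operatorname{Lip}(T_j)|\tilde\delta_j||\tilde p_j| .$$
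By Gronwall's lemma $v$ and $\delta$ are unique. So is $\sigma$, by (MB), (CL) and the fact that some $p_j$ is positive. The same estimate shows that $v$ and $\delta$ depend continuously on uniform perturbations of the laws.

For existence, start with $A=\{1,\dots,N\}$ and solve (2.2) with this fixed set. Put
$$v_i=\sum_{j\le i}p_j,\qquad\sigma_j=Y_A[T(\delta)](x_j)-\mu x_j^2/2 .$$
The identity $\sum p_j=L$ is preserved, and summing (2.2) over $j\le i$ gives (MB). For $j\in A$ we have $\sigma_j=T_j(\delta_j)$. As long as $p\ge0$, all the $\sigma_j$ are non-increasing in time, because $Y_A[y]$ is monotone in $y$.

Stop at the first time $t$ at which some $p_j$ with $j\in A$ vanishes. Restart with the non-empty set $B=\{j:p_j(t)>0\}$ in place of $A$. For $j\in A\setminus B$ we have $F_A(T(\delta))_j=\rho\dot p_j(t-)\le0$. By Lemma 2.1 no traction jumps upwards. There are at most $N-1$ restarts.

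Thus every $\sigma_j$ is non-increasing on $[0,+\infty)$. After its arrest a joint satisfies
$$\sigma_j(t)\le\sigma_j(\tau_j-)=T_j(\delta_j(\tau_j))=T_j(\delta_j(t)),$$
which proves (CL).

Under (T1) the upper bound on $\sigma_j$ follows from (CL). The lower bound follows from $Y_A[y](x)\ge Y_A[0](x)\ge\mu x^2/2$, valid for $y\ge0$ and $x\in[0,L]$. ∎

### 2.2. A priori bounds

Let $v(t,x)$ be the step function equal to $v_i(t)$ on $(x_i,x_{i+1})$, where $x_0=-\infty$ and $x_{N+1}=+\infty$. We set
$$t_0=\frac{\rho h^2}{4},\qquad t_1=\frac1{4M}.$$
Part (a) below is a form of Mott's observation [19] that unloading spreads at most diffusively.

**Proposition 2.3.** Assume (T1) and (T2). Then:

(a) $|v(t,x\pm)-x|<2\sqrt{t\vee1}$ for all $x\in[0,L]$ and $t\ge0$;

(b) $\delta_j(t)\le4t$ for $t\le1$ and $\delta_j(t_1)<1/M$, so that no joint is broken at time $t_1$;

(c) $\tau_j\ge t_0$ and $\rho|\dot p_j|\le2/h+L$.

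*Proof.* Let $Z_j$ solve $\rho\dot Z_j+\mu Z_j=\sigma_j$ with $Z_j(0)=0$. Since $\rho\vee\mu=1$, we have $0\le Z_j\le t\vee1$. Interpolate these values affinely between the joints and constantly beyond them. By (MB), the resulting function satisfies $\partial_xZ=v(t,\cdot)-v(0,\cdot)$.

The function $v(t,\cdot)$ is non-decreasing, and $v(0,x)\le x+\bar h/2$ for $x\ge0$. For $x\in[0,L]$ and $r>0$ we obtain
$$v(t,x+)\le\frac1r\int_x^{x+r}v(t,\cdot)\le x+\frac r2+\frac{\bar h}2+\frac{\operatorname{osc}Z(t,\cdot)}{r}.$$
We argue symmetrically on the left of $x$ and optimise in $r$. This gives
$$|v(t,x\pm)-x|\le\bar h/2+\sqrt{2\operatorname{osc}Z(t,\cdot)},\tag{2.3}$$
and (a) follows. In particular $p_j<4$ on $[0,1]$. This proves (b), since $T_j>0$ on $[0,1/M)$.

Finally, (MB) and $0\le\sigma\le1$ give $|\rho\dot p_j+\mu(p_j-p_j^0)|\le2/h$. This yields the bound on $\dot p_j$ and the inequality $p_j(t)\ge h/2-2t/(\rho h)$, whence (c). ∎

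**Corollary 2.4.** Assume (T1), (T2) and $\mu=0$, and let $\eta=\max s_j-\min s_j$. For $t\le t_1$, an open subinterval of $[0,L]$ without active joints has length at most $C(\bar h+\sqrt{\eta t}+t^2)$.

*Proof.* Let $X$ be the supremum of $|v(t',x\pm)-x|$ over $t'\le t$ and $x\in[0,L]$. Then $\delta_j(t)\le2tX$. Every traction is a convex combination of the values $s_j-K_j\delta_j$. Hence $\operatorname{osc}Z\le t(\eta+2MtX)$ up to time $t$. By (2.3),
$$X\le\bar h/2+\sqrt{2\eta t}+2t\sqrt{MX},\qquad\text{so that}\qquad X\le\bar h+\sqrt{8\eta t}+4Mt^2 .$$
On an interval without active joints $v(t,\cdot)$ is constant, so its length is at most $2X$. ∎

## 3. Arrest Times as Coordinates

For $s\in\mathbb R^N$, we call *linear evolution* the one given by Theorem 2.2 for the laws $T_j(z)=s_j-K_jz$, $z\ge0$. By Proposition 2.3(b) and uniqueness, it coincides on $[0,t_1]$ with the evolution for any laws satisfying (T1) and (T2). In this section we consider only linear evolutions, and we fix a time $t_*\ge t_0$.

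### 3.1. Prescribed arrest times

Let $\tau\in(0,t_*]^N$ be such that $A=\{j:\tau_j=t_*\}$ is non-empty. Put $A_\tau(t)=\{j:\tau_j\ge t\}$. For any $s\in\mathbb R^N$ we consider on $[0,t_*]$ the problem
$$\dot\delta=p,\qquad\rho\dot p+\mu p=F_{A_\tau(t)}(s-K\delta),\qquad\delta(0)=0,\quad p(0)=p^0.\tag{3.1}$$
No sign condition is imposed. The solution is affine in $s$ and satisfies $\sum p_j=L$. Moreover
$$p_j(t)=e^{-\mu(t-\tau_j)/\rho}p_j(\tau_j)\qquad\text{for }t\ge\tau_j.\tag{3.2}$$

**Lemma 3.1 (Maximum Principle).** Let $p$ be the rate of a solution of (3.1), or the difference of two such rates with the same $\tau$. Assume that $p(t_*)\ge0$ and that $p_j(t_*)=0$ for $j\notin A$. Then $p\ge0$ on $[0,t_*]$.

*Proof.* By (3.2), $p_j=0$ on $[\tau_j,t_*]$ for $j\notin A$. The function $p$ is continuous and piecewise analytic. Hence $n=\sum_jp_j^-$ is continuous and piecewise smooth, with $n(0)=n(t_*)=0$. We claim that $\rho\ddot n+\mu\dot n\ge0$ in the sense of distributions.

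Between the times $\tau_j$ we have $\rho\ddot p+\mu\dot p=H_{A_\tau(t)}Kp$. There Kato's inequality [13], which here is just the convexity of $a\mapsto a^-$, gives
$$\rho\ddot n+\mu\dot n\ge-\sum_{j:\,p_j<0}(H_{A_\tau(t)}Kp)_j=\sum_{\substack{i\sim j\\p_j<0\le p_i}}\frac{K_ip_i-K_jp_j}{|x_i-x_j|}\ge0 .$$

Now let $t<t_*$ be one of the times $\tau_j$. Put $D=\{j:\tau_j=t\}$ and $B=\{i:\tau_i>t\}$. For $j\in D$ put $\phi_j=\dot p_j(t-)$. Since $p_j(t)=0$ for $j\in D$, identity (2.1) yields
$$\dot p_i(t+)-\dot p_i(t-)=\sum_{j\in D}\chi_{ij}\phi_j\qquad\text{for }i\in B .$$
The jump of $\dot n$ at $t$ is the sum of the following contributions.

- An index $j\in D$ contributes $\phi_j^+$.
- An index $i\in B$ with $p_i(t)<0$ contributes at least $-\sum_{j\in D}\chi_{ij}\phi_j^+$.
- Any other index contributes a non-negative amount, because $p_i^-$ has a minimum at $t$.

As $\sum_{i\in B}\chi_{ij}=1$, the jump is non-negative. This proves the claim.

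Thus $e^{\mu t/\rho}\dot n$ is non-decreasing. Since $\dot n(0+)\ge0$, the function $n$ is non-decreasing, and so it vanishes. ∎

**Corollary 3.2.** For fixed $\tau$, the map $s\mapsto(p(t_*),s_1)$ is an affine bijection from $\mathbb R^N$ onto $\{q:\sum q_j=L\}\times\mathbb R$.

*Proof.* Suppose that $s$ and $s'$ have the same image. Lemma 3.1, applied with both signs, shows that the two rates coincide. At $t=0+$, (3.1) gives $H_{\{1,\dots,N\}}(s-s')=0$. Hence $s-s'$ is constant, and therefore zero. The map is injective and the two spaces have the same dimension. ∎

### 3.2. The change of variables

Define the simplex
$$Q_A=\Big\{q\in\mathbb R^N:\ q\ge0,\ \ \sum_j q_j=L,\ \ q_j=0\text{ for }j\notin A\Big\}.$$
For $q\in Q_A$ and $c\in\mathbb R$, let $\Psi(\tau,q,c)$ be the unique $s$ with $p(t_*)=q$ and $s_1=c$. Both $\Psi$ and the corresponding solution $p$ are affine in $q$. By Lemma 3.1, $p\ge0$.

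We call $(\tau,q,c)$ *admissible* if $p_j>0$ on $[0,\tau_j)$ for every $j$. This is a Borel condition. If it holds, the construction in Theorem 2.2 shows that $p$ is the linear evolution with strengths $\Psi(\tau,q,c)$. Its arrest times, truncated at $t_*$, are then the $\tau_j$. Conversely, every linear evolution gives an admissible triple in this way. Hence $\Psi$ is a bijection from the admissible triples onto $\mathbb R^N$.

We divide the vectors $\tau$ into finitely many cells, according to the set $A$ and the order of the other components, ties included. A cell is *regular* if the $\tau_j$ with $j\notin A$ are distinct. On a regular cell we use these $\tau_j$ as coordinates. On $Q_A$ we use the coordinates $q_j$ with $j\in A\setminus\{\min A\}$.

**Lemma 3.3.** The image under $\Psi$ of the triples with $\tau$ in a non-regular cell is Lebesgue negligible. On a regular cell,
$$|\det D\Psi(\tau,q,c)|=w(\tau)\prod_{j\notin A}\big(-\dot p_j(\tau_j-)\big),\tag{3.3}$$
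where $w(\tau)>0$. For fixed $\tau$ and $c$, each factor of the product is a non-negative affine function of $q\in Q_A$.

*Proof.* On each cell the solution of (3.1) at time $t_*$ is smooth in $\tau$. By Corollary 3.2 so is $\Psi$. A non-regular cell gives fewer than $N$ parameters, which proves the first assertion.

On a regular cell, define through (3.1)
$$\Pi(\tau,s)=\big((p_j(t_*))_{j\notin A},\ (p_j(t_*))_{j\in A\setminus\{\min A\}},\ s_1\big)\in\mathbb R^N .$$
The matrix $\partial_s\Pi$ is invertible and depends only on $\tau$. Differentiating $\Pi(\tau,\Psi(\tau,q,c))=(0,q,c)$ gives
$$|\det\partial_s\Pi|\,|\det D\Psi|=\Big|\det\Big(\frac{\partial p_j(t_*)}{\partial\tau_i}\Big)_{i,j\notin A}\Big|,$$
where the derivatives on the right are taken at fixed $s$.

By (3.2), $p_j(t_*)$ does not depend on the times $\tau_i>\tau_j$. The last matrix is therefore triangular, once the indices are ordered by their times. Since $p_j(\tau_j)=0$, its diagonal entries are $e^{-\mu(t_*-\tau_j)/\rho}\dot p_j(\tau_j-)$. They are affine in $q$, and they are non-positive because $p_j\ge0$. ∎

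### 3.3. Anti-concentration

**Proposition 3.4 (Anti-concentration).** Assume (T3). Let $\mathcal A$ be a family of non-empty subsets of $\{1,\dots,N\}$. For each $A\in\mathcal A$ let $a^A\in\mathbb R^N$ be supported in $A$, with $|a^A|_\infty=1$. For $\beta>0$, let $E$ be the set of $s\in[0,1]^N$ whose linear evolution satisfies
$$\min_j\tau_j\ge t_0,\qquad A(t_*)\in\mathcal A,\qquad|a^{A(t_*)}\cdot p(t_*)|\le\beta .$$
Then $\mathbb P(s\in E)\le20P^6\sqrt\beta$.

*Proof.* We may assume $\sqrt\beta\le1/(2N)$. Let $\mathcal E$ be the set of admissible triples corresponding to $E$. For each $A\in\mathcal A$ fix $i\in A$ with $|a_i^A|=1$, and put $q^*=Le_i\in Q_A$. For $0\le\theta\le\sqrt\beta$ define
$$\Theta_\theta(\tau,q,c)=\big(\tau,(1-\theta)q+\theta q^*,c\big).$$
We shall find many disjoint sets $\Psi(\Theta_\theta\mathcal E)$, each almost as likely as $E$.

*Step 1: admissibility and disjointness.* Let $(\tau,q,c)\in\mathcal E$ have strengths $s$ and rate $p$. Let $s^*$ and $p^*$ correspond to $(\tau,q^*,c)$. The triple $\Theta_\theta(\tau,q,c)$ has strengths $(1-\theta)s+\theta s^*$ and rate $(1-\theta)p+\theta p^*$. Since $p^*\ge0$, it is admissible.

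On $\Theta_\theta\mathcal E$ the quantity $|a^A\cdot q|$ is within $\beta$ of $\theta L$. As $L\ge1$, the sets $\Theta_\theta\mathcal E$ with $\theta=0,3\beta,6\beta,\dots$ are disjoint. Their images under $\Psi$ are disjoint as well. There are at least $1/(3\sqrt\beta)$ such values of $\theta$ in $[0,\sqrt\beta]$.

*Step 2: displacement of the strengths.* On $(0,t_0)$ the set $A_\tau(t)$ contains all the joints. Hence $v_i^*=\sum_{j\le i}p_j^*$ satisfies (MB) there, with $\sigma_j=s_j^*-K_j\delta_j^*$. Moreover $0\le v_i^*\le L$ and $0\le\delta^*_j\le Lt_0$. We sum (MB) over $i<j$ and average over $(0,t_0)$, obtaining
$$|s_j^*-s_1^*|\le\frac{\rho L^2}{t_0}+\mu L^2+MLt_0\le4P^4+2P^2 .$$
Since $s_1^*=s_1$ and $s\in[0,1]^N$, we get $|s^*-s|_\infty\le7P^4$. Thus $\Theta_\theta$ changes each strength by at most $\gamma:=7P^4\sqrt\beta$.

*Step 3: comparison of probabilities.* Put
$$f(s)=\prod_jf_j(s_j),\qquad f_\gamma(s)=\prod_j\ \inf_{|r-s_j|\le\gamma}f_j(r).$$
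The difference between $f_j(s_j)$ and the $j$-th infimum is at most the variation of $f_j$ on $[s_j-\gamma,s_j+\gamma]$. Its integral is therefore at most $2\gamma V$, and so
$$\int(f-f_\gamma)\le2\gamma NV\le14P^6\sqrt\beta .\tag{3.4}$$

Under $\Theta_\theta$, each of the $N-|A|$ affine factors in (3.3) is at least $1-\theta$ times its original value. The volume element $dq$ is multiplied by $(1-\theta)^{|A|-1}$. We apply the area formula on each regular cell and use Step 2. This gives
$$\int_{\Psi(\Theta_\theta\mathcal E)}f\ \ge\ (1-\theta)^{N-1}\int_Ef_\gamma\ \ge\ \frac12\int_Ef_\gamma .$$
Summing over the values of $\theta$ in Step 1 yields $\int_Ef_\gamma\le6\sqrt\beta$. Together with (3.4) this proves the statement. ∎

## 4. Coarsening and Size of the Fragments

We set
$$R=\lceil40\log_2P\rceil,\qquad k=4R^2,\qquad\beta=6P^62^{-R}.$$
A *string* is a set $\mathcal S$ of $k+2$ joints. Its length $D$ is the distance between its extreme joints, and we put
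$$\Delta(\mathcal S)=2R\sqrt{MD/k}.$$
Since $D\ge kh$, we have $\Delta(\mathcal S)\ge h$. A string is *active* at time $t$ if it consists of consecutive elements of $A(t)$. If any string exists, then $k\le N\le P$.

The next lemma is deterministic. It exploits the fact that a string has many unstable modes, while the rest of the ply acts on it only through its two ends.

**Lemma 4.1.** Let $\mathcal S$ be a string with $\Delta=\Delta(\mathcal S)\le1$. There is a vector $a^{\mathcal S}$, supported in $\mathcal S$, independent of $s$, with $|a^{\mathcal S}|_\infty=1$ and with the following property. If (T1) and (T2) hold and $\mathcal S$ is active throughout $[t-\Delta,t+\Delta]\subset[0,t_1]$, then
$$|a^{\mathcal S}\cdot p(t)|\le\beta .$$

*Proof.* Relabel the joints of $\mathcal S$ as $0,\dots,k+1$. Let $l_i\ge h$ be the distance between joints $i$ and $i+1$. While $\mathcal S$ is active, the right-hand side of (2.2) for an index $1\le i\le k$ involves only $\delta_{i-1},\delta_i,\delta_{i+1}$. These are of class $C^1$. Hence $p_i$ is of class $C^2$, and
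$$\rho\ddot p_i+\mu\dot p_i=\frac{K_ip_i-K_{i-1}p_{i-1}}{l_{i-1}}+\frac{K_ip_i-K_{i+1}p_{i+1}}{l_i}.$$
For $z=(\sqrt{K_i}\,p_i)_{i=1}^k$ this reads
$$\rho\ddot z+\mu\dot z=\mathsf Hz-b^0p_0-b^1p_{k+1}.\tag{4.1}$$
Here $b^0,b^1$ are fixed vectors of norm at most $M^{3/2}/h\le P^3$. The symmetric matrix $\mathsf H$ is given by
$$z\cdot\mathsf Hz=\sum_{i=0}^k\frac{(y_{i+1}-y_i)^2}{l_i},\qquad y_i=\sqrt{K_i}\,z_i,\quad y_0=y_{k+1}=0 .$$

*Step 1: many growth rates are comparable.* We have $\|\mathsf H\|\le4M/h\le4P^2$. At least $k/4$ of the $k/2$ lengths $l_1,l_3,\dots,l_{k-1}$ are at most $4D/k$. Let $y$ lie in the span of the corresponding vectors $e_i-e_{i+1}$. Then
$$z\cdot\mathsf Hz\ge\frac{k}{2D}|y|^2\ge\frac k{2MD}|z|^2=\frac{2R^2}{\Delta^2}|z|^2 .$$
So at least $k/4=R^2$ eigenvalues $\lambda$ of $\mathsf H$ lie in $[2R^2/\Delta^2,4P^2]$.

For each of them let $\omega>0$ solve $\rho\omega^2+\mu\omega=\lambda$. Since $\rho\vee\mu=1$ and $\lambda\ge2$, we have $1\le\sqrt{\lambda/2}\le\omega\le\lambda$. Hence
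$$\omega\Delta\ge R,\qquad1\le\omega\le4P^2,\qquad\rho\omega\le\sqrt{\rho\lambda}\le2P .$$
The interval $[1,4P^2]$ is covered by at most $3+2\log_2P\le R/8$ intervals of the form $[\Omega/2,\Omega]$. One of these therefore contains $2R+1$ rates $\omega_\nu$. Let $\xi_\nu$ be corresponding orthonormal eigenvectors.

*Step 2: elimination of the two ends.* By (4.1), the function $\zeta_\nu=\xi_\nu\cdot z$ solves
$$\rho\ddot\zeta_\nu+\mu\dot\zeta_\nu=\lambda_\nu\zeta_\nu-g_\nu,\qquad g_\nu=(\xi_\nu\cdot b^0)p_0+(\xi_\nu\cdot b^1)p_{k+1}.$$
From $p\ge0$, $\sum p_j=L$ and Proposition 2.3(c) we get
$$|\zeta_\nu|\le P^2,\qquad\rho|\dot\zeta_\nu|\le\sqrt{Mk}\,(2/h+L)\le3P^2,\qquad|g_\nu|\le P^4 .$$
We apply Lemma A.1 with the origin of time at $t$. Up to an error of at most $6P^42^{-R}$, the value $\zeta_\nu(t)$ equals
$$\sum_{n=0}^{R-1}\frac{(1-\omega_\nu/\Omega)^n}{2\rho\omega_\nu+\mu}\Big((\xi_\nu\cdot b^0)\,\mathcal M_n[p_0]+(\xi_\nu\cdot b^1)\,\mathcal M_n[p_{k+1}]\Big).$$
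The functionals $\mathcal M_n$ do not depend on $\nu$.

Choose a unit vector $\alpha\in\mathbb R^{2R+1}$ which satisfies the $2R$ linear conditions
$$\sum_\nu\alpha_\nu\frac{(1-\omega_\nu/\Omega)^n}{2\rho\omega_\nu+\mu}\,(\xi_\nu\cdot b^i)=0,\qquad i=0,1,\quad0\le n<R .$$
This choice involves neither $s$ nor $t$. The vector $a=K^{1/2}\sum_\nu\alpha_\nu\xi_\nu$, extended by zero, satisfies
$$|a\cdot p(t)|=\Big|\sum_\nu\alpha_\nu\zeta_\nu(t)\Big|\le6\sqrt k\,P^42^{-R},\qquad|a|_\infty\ge(Mk)^{-1/2}.$$
Since $k\sqrt M\le P^2$, we can take $a^{\mathcal S}=a/|a|_\infty$. ∎

**Proposition 4.2.** Assume (T3). There is a Borel set $G\subset[0,1]^N$ with $\mathbb P(s\in G)\ge1-1/P$ and with the following property. Let $s\in G$ and let (T1) and (T2) hold. If a string $\mathcal S$ is active at time $t$ and $t+3\Delta(\mathcal S)\le t_1$, then
$$\mathcal S\not\subset A\big(t+3\Delta(\mathcal S)\big).$$

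*Proof.* For each joint $j$, let $\mathcal A_j$ be the family of sets $A\ni j$ in which $j$ and the next $k+1$ elements form a string $\mathcal S$ with $\Delta(\mathcal S)\le1$. For such $A$ put $a^A=a^{\mathcal S}$. For each positive multiple $t_*\le t_1$ of $h$, let $E_{j,t_*}$ be the corresponding set in Proposition 3.4. Note that $t_*\ge h\ge t_0$.

Let $G$ be the complement in $[0,1]^N$ of the union of these sets. There are at most $P^2$ of them, so
$$\mathbb P(s\notin G)\le20P^8\sqrt\beta\le49P^{11}2^{-R/2}\le49P^{-9}\le1/P .$$

Suppose that the conclusion fails for some $s\in G$, $\mathcal S$ and $t$, and write $\Delta=\Delta(\mathcal S)$. Then $\mathcal S$ is active throughout $[t,t+3\Delta]$. Since $\Delta\ge h$, there is a multiple $t_*$ of $h$ in $[t+\Delta,t+2\Delta]$. Lemma 4.1 and Proposition 2.3(c) give $s\in E_{j,t_*}$, where $j$ is the first joint of $\mathcal S$. This is a contradiction. ∎

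**Theorem 4.3 (Coarsening of the Active Set).** Assume (T1)–(T3) and let $s\in G$. For every interval $I$ of length $r$ and every $t\in(0,t_1]$,
$$\#\{j\in A(t):x_j\in I\}\le C\Big(\Lambda^2+\Lambda^6\frac r{t^2}\Big).$$

*Proof.* Denote the left-hand side by $n(t)$. It is non-increasing. We apply Proposition 4.2 repeatedly, and check at the end that all times involved are at most $t\le t_1$.

Suppose that at some time $I$ contains at least $m\ge k+2$ active joints. We can form $m'=\lfloor m/(k+2)\rfloor\ge m/(4k)$ disjoint active strings in $I$. At least half of them have length at most $2r/m'\le8kr/m$. For these, $\Delta\le6R\sqrt{Mr/m}$. By Proposition 4.2, at least $m/(8k)$ joints of $I$ leave the active set within a time $18R\sqrt{Mr/m}$.

We repeat this at most $8k$ times. It follows that $n$ passes from a value below $2m$ to a value below $m$ within a time $144kR\sqrt{Mr/m}$.

Now put
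$$m_0=(k+2)\vee\big(500^2k^2R^2Mr/t^2\big).$$
We apply the previous statement with $m=2^im_0$, for $i$ decreasing from a sufficiently large integer to $0$. The total time required is at most
$$\frac{144}{1-2^{-1/2}}\,kR\sqrt{Mr/m_0}\le t .$$
Hence $n(t)<m_0$. The theorem follows from $R\le C\Lambda$ and $k\le C\Lambda^2$. ∎

Let $\mu=0$ and $\bar h+\sqrt{\eta t}\le t^2$. Then Theorem 4.3 and Corollary 2.4 show that the distance between active joints is of order $t^2$ on average, up to a factor $C\Lambda^6$.

We now return to physical units.

**Theorem 4.4 (Size of the Fragments).** Assume (1.1), (1.2) and (T1)–(T3). There is a constant $C$, depending only on $M$, such that with probability at least $1-1/P$ the following statements hold.

(a) Every interval of length $\ell$ contains at most $C\Lambda^6$ cracks.

(b) No joint is broken at time $t_c/(4M)$. At time $C\Lambda^6t_c$, every subinterval of $[0,L]$ of length $C\Lambda^3\ell$ contains a broken joint.

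(c) The energy $\mathcal K=\lim_{t\to\infty}\sum_j\psi_j(\delta_j(t))$ dissipated in the joints satisfies
$$\frac1C\,\frac{\sigma_c\delta_c}{\ell}\le\frac{\mathcal K}L\le C\Lambda^6\,\frac{\sigma_c\delta_c}{\ell}.$$

In particular the mean length $\ell_{\rm mean}$ and the largest length $\ell_{\max}$ of the fragments satisfy
$$\frac{\ell}{C\Lambda^6}\le\ell_{\rm mean}\le\ell_{\max}\le C\Lambda^3\ell.\tag{4.2}$$

*Proof.* We use the rescaled variables and take $s\in G$. By Theorem 4.3, every interval of length $1$ contains at most $n_*=C\Lambda^6$ joints of $A(t_1)$. We may assume $n_*\ge1$.

No joint is broken at time $t_1$, by Proposition 2.3(b). A joint outside $A(t_1)$ never opens again. Hence every crack belongs to $A(t_1)$. This proves (a) and the first part of (b).

Let $I\subset[0,L]$ be an open interval of length $r=23\sqrt{n_*}$, and put $t_2=r^2/64$. By Proposition 2.3(a), for $t\le t_2$ we have
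$$\sum_{x_j\in I}p_j(t)\ge r-4\sqrt{t\vee1}\ge r/2 .$$
Between $t_1$ and $t_2$, the total opening in $I$ therefore increases by at least
$$\frac r2\cdot\frac{t_2}2=\frac{r^3}{256}>2rn_* .$$
This increase is shared among at most $2rn_*$ joints. One of them has opening larger than $1$ at time $t_2\le9n_*$, and so it is broken. This completes (b).

For $t\le t_1/2$ we have $\delta_j\le1/(2M)$. Then (T1) and (T2) give $T_j(\delta_j)\ge1/(2M^2)$. Since $\sum p_j=L$, it follows that $\mathcal K\ge Lt_1/(4M^2)$. On the other hand, the energy dissipated up to time $t_1$ is at most $Lt_1$. Afterwards at most $2Ln_*$ joints open, and each of them dissipates at most $1$. This proves (c).

Finally, there are at most $2Ln_*+1$ fragments. Together with (b), this gives (4.2). ∎

**Remark 4.5 (The Exponents).** Keep $M$ fixed, let $\ell/h\to\infty$, and let $N$ and $V$ be bounded by a power of $\ell/h$. Then (4.2) gives
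$$\ell_{\rm mean}=\ell\,(\ell/h)^{o(1)}$$
with probability tending to one. Thus the fragment length scales like $\dot\varepsilon^{-2/3}$ for a free bar, as predicted by (0.1). It scales like $\dot\varepsilon^{-1/2}$ when the interface dominates. Neither exponent depends on the distribution of the strengths.

**Remark 4.6 (Disorder Is Necessary).** Let $x_j=(j-\frac12)h$ and $L=Nh$, and let all joints have the same law $T$. The evolution is then
$$v_i=v_i^0,\qquad\delta_j=\dot\varepsilon ht,\qquad\sigma_j=T(\dot\varepsilon ht),$$
and every joint breaks. By continuous dependence, the same happens in Remark 1.1 if $\eta$ is small enough in terms of the other data. Hence no lower bound of the form (4.2) can be uniform in $V$.

### Conclusions

The competition between cohesive joints selects Grady's length in the presence of any disorder which is at least polynomially small. Three questions remain open. First, the powers of $\Lambda$ are not optimised, and we do not know whether they can be removed for a fixed distribution of the strengths. Second, the affine branch (T2) is used both in Lemma 3.3 and in Lemma 4.1, so laws which are curved from the start require further work. Third, with elastic blocks or elastic unloading an arrested joint can open again, and the maximum principle of Section 3 is lost. This last difficulty has to be overcome in order to reach the elastic bars of [6, 23] and the laminate of [3].

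## Appendix A. A Linear Equation with One Unstable Mode

**Lemma A.1.** Let $\rho>0$ and $\mu\ge0$ with $\rho\vee\mu=1$. Let $0<\Delta\le1$, and let $R\ge1$ be an integer. Assume that $\omega\in[\Omega/2,\Omega]$ and $\omega\Delta\ge R$. Let $\zeta\in C^2([-\Delta,\Delta])$ solve
$$\rho\ddot\zeta+\mu\dot\zeta=(\rho\omega^2+\mu\omega)\zeta-g .$$
Define
$$\mathcal M_n[g]=\int_0^\Delta e^{-\Omega r}\frac{(\Omega r)^n}{n!}\big(g(r)+e^{-\mu r/\rho}g(-r)\big)\,dr .$$
Then
$$\Big|\zeta(0)-\sum_{n=0}^{R-1}\frac{(1-\omega/\Omega)^n}{2\rho\omega+\mu}\mathcal M_n[g]\Big|\le2^{1-R}\Big(\rho\|\dot\zeta\|_\infty+(\rho\omega+\mu)\|\zeta\|_\infty+\|g\|_\infty\Big).$$

*Proof.* Put $u_+=\rho\dot\zeta+(\rho\omega+\mu)\zeta$ and $u_-=\rho(\omega\zeta-\dot\zeta)$. Then
$$\dot u_+=\omega u_+-g,\qquad\dot u_-=-(\omega+\mu/\rho)u_-+g,\qquad u_++u_-=(2\rho\omega+\mu)\zeta .$$
We integrate the first equation on $[0,\Delta]$ and the second on $[-\Delta,0]$. This gives
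$$(2\rho\omega+\mu)\zeta(0)=e^{-\omega\Delta}u_+(\Delta)+e^{-(\omega+\mu/\rho)\Delta}u_-(-\Delta)+\int_0^\Delta e^{-\omega r}\big(g(r)+e^{-\mu r/\rho}g(-r)\big)dr .$$
The exponential factors in the two boundary terms are at most $2^{-R}$. In the integral we expand
$$e^{-\omega r}=\sum_{n\ge0}\Big(1-\frac\omega\Omega\Big)^ne^{-\Omega r}\frac{(\Omega r)^n}{n!}.$$
Since $0\le1-\omega/\Omega\le1/2$, the terms with $n\ge R$ add up to at most $2^{-R}$. It remains to divide by $2\rho\omega+\mu$, which is at least $1$ because $\omega\ge1$. ∎
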